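\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\step}[1]{\par\vspace{0.7em}{\em #1}}

\title{Simple groups with Cannon's algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cannon's algorithm is Dehn's algorithm run over a finite alphabet
whose letters need not be group elements. The groups known to have one
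are all built from hyperbolic and nilpotent groups. We show that every
group with a Cannon's algorithm embeds in a two-generator simple group
with a Cannon's algorithm. The construction also embeds any finitely
generated group with solvable word problem in a simple group at no cost
in on-line running time, and it gives an infinite simple group with
real-time word problem. Under an exponential hardness assumption, it
shows that non-deterministic Cannon's algorithms apply to more groups
than deterministic ones. We also show that a group with any kind of
Cannon's algorithm has the Rapid Decay property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dehn's algorithm}
Dehn's solution of the word problem for surface groups consists of a
finite list of rules, each replacing a word by a shorter word for the
same element. One applies them for as long as possible, and the input
is trivial exactly when nothing is left. The groups which have such a
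list are the word hyperbolic groups. Following a suggestion of Cannon,
Goodman and Shapiro \cite{GS} asked what happens when the rules may use
finitely many extra letters, which need not stand for group elements.

\subsection{Cannon's algorithms}
Let $\calg$ be a finite set of semigroup generators for $G$, and let
$\A\supseteq\calg$ be a finite alphabet. Take finitely many rules
$u\to v$ over $\A$ with $\ell(u)>\ell(v)$ and with distinct left-hand
sides. A rule may be {\em anchored}, in which case it applies only at
the start of a word. The {\em incremental} algorithm always rewrites
the left-hand side which ends first. It breaks ties in favor of longer
rules, and then in favor of anchored ones. It is a {\em Cannon's
algorithm} for $G$ if the words of $\calg^*$ which it reduces to the
empty word are exactly those representing the identity.

There are two variants. A {\em non-incremental} algorithm rewrites the
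left-hand side which starts first, and may anchor rules at either end.
A {\em non-deterministic} algorithm may also repeat left-hand sides. It
applies its rules in any order, and accepts if some order leads to the
empty word. Each kind includes the one before it. The two variants
correspond to Church--Rosser and to growing context-sensitive word
problems respectively \cite{KO,HRS}. Both deterministic kinds run in
linear time on a multi-tape Turing machine.

Goodman and Shapiro found Cannon's algorithms for nilpotent groups and
for many relatively hyperbolic groups. They showed that the class is
closed under finitely generated subgroups, finite extensions and free
products. They also excluded groups such as $F_2\times\Z$, in which two
large sets commute, and Holt, Rees and Shapiro \cite{HRS} extended this
to the non-deterministic case. This work leaves two basic questions.
Does the class go beyond what can be built from hyperbolic and
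nilpotent groups? Do the three definitions give the same groups?

\subsection{Results}
Our main theorem answers the first question.

\begin{mainthm}\label{main}
Every group with a Cannon's algorithm embeds, without distortion, in an
infinite two-generator simple group with a Cannon's algorithm.
\end{mainthm}

Thus a finitely generated group has a Cannon's algorithm if and only if
it is a subgroup of a simple group which has one. These simple groups
lie outside the reach of the earlier constructions. A subgroup of a
relatively hyperbolic group is parabolic, virtually cyclic or
acylindrically hyperbolic, and an acylindrically hyperbolic group is
never simple \cite{DGO,Os}. In particular, our groups do not embed in
any group which is hyperbolic relative to virtually nilpotent
subgroups.

Every countable group embeds in a finitely generated simple group (see
\cite{Sch}). Thompson \cite{Th} showed that this can be done preserving
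solvability of the word problem, and Darbinyan and Steenbock \cite{DS}
showed that the embedding can also be isometric. A recent preprint
\cite{OA} makes the simple group finitely presented. These statements
concern solvability rather than running time. Our construction
preserves running time. Say that a multi-tape Turing machine solves the
word problem {\em on-line} if it gives the answer for each prefix
before reading the next letter. It works in {\em real time} if it makes
a bounded number of steps for each letter.

\begin{mainthm}\label{time}
\begin{enumerate}
\item Let $H$ be a finitely generated group whose word problem is
solvable on-line in time $T$, where $T$ is superadditive and
$T(N)\ge N$. Then $H$ embeds in a two-generator simple group whose word
problem is solvable on-line in time $O(T(CN))$ for some constant $C$.
\item There is an infinite two-generator simple group whose word
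problem is solvable in real time.
\end{enumerate}
\end{mainthm}

Any algorithm can be made on-line by running it on every prefix. So a
group with polynomial time word problem embeds in a two-generator
simple group with polynomial time word problem. The closest earlier
work we know is that of Darbinyan \cite{Dar}. He constructs lacunary
hyperbolic groups, including Tarski monsters, with time bounds of the
form $N^{1+\varepsilon}$ or $N^{2+\varepsilon}$.

On the second question we have a conditional result.

\begin{mainthm}\label{nondet}
Suppose that there are $\varepsilon>0$ and a language which is accepted
by a non-deterministic Turing machine running in polynomial time and
linear space, but cannot be decided deterministically in time
$O(2^{\varepsilon N})$. Then some two-generator group has a
non-deterministic Cannon's algorithm, but has neither an incremental
nor a non-incremental one.
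\end{mainthm}

So if non-determinism gave no new groups, then discrete logarithms on
elliptic curves over ${\mathbb F}_p$, for example, could be found in
time $O(p^\varepsilon)$ for every $\varepsilon>0$. We do not settle
whether the two deterministic definitions agree
\cite[Question~2.14]{GS}.

Although these groups can be simple, they retain one property common to
hyperbolic and nilpotent groups.

\begin{mainthm}\label{rd}
A group with a Cannon's algorithm of any of the three kinds has the
Rapid Decay property.
\end{mainthm}

To make a group simple we impose, for each pair of non-trivial elements
$u$ and $v$, a relator which writes $u$ as a product of conjugates of
$v$. Only the conjugating words satisfy a small cancellation condition.
We take this idea from Muranov \cite{Mu}, who builds on Ol'shanskii
\cite{Ol}. The difficulty is that finitely many length-reducing rules
must apply infinitely many relators. The rules can carry out a long
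computation only by using up a long word. We therefore arrange the
relators in a tower, in which each application of a relator frees
enough length to pay for the computations it causes on the next level.

Section~\ref{basic} explains how length pays for computation.
Sections~\ref{towers} and~\ref{simple} construct the group, and
Section~\ref{algorithm} proves Theorems~\ref{main} and~\ref{time}. The
last two sections prove Theorems~\ref{nondet} and~\ref{rd}.

\section{Basic Properties}\label{basic}

\subsection{Weights}
As is usual for growing context-sensitive languages \cite{BL,BO}, it is
easier to reduce weight than length. We give each letter a positive
integer weight, and give each word the sum of the weights of its
letters.

\begin{lemma}\label{weights}
Suppose that a finite set of weight-reducing rules, applied
incrementally, deletes exactly those words of $\calg^*$ which are
trivial in $G$. Then $G$ has a Cannon's algorithm. The corresponding
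statement holds for non-deterministic algorithms.
\end{lemma}

\begin{proof}
Take a new letter $\#$ and encode each letter $x$ of weight $k$ as
$\#^{k-1}x$. The encoded rules reduce length, and they act on encoded
words exactly as the original rules act on the original words. By
\cite[Lemma~2.5]{GS}, given an incremental algorithm and a bound $k$,
there is an incremental algorithm whose input letters are the non-empty
input words of length at most $k$, and which deletes a word exactly
when the first algorithm deletes the concatenation of its letters. We
apply this, and identify each generator with its code.

In the non-deterministic case the word problem is the inverse image,
under a homomorphism, of the language of the encoded rules. The
languages of non-deterministic algorithms are the growing
context-sensitive languages containing the empty word \cite{HRS}, and
these are closed under inverse homomorphisms \cite{BL}.
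\end{proof}

\subsection{Machines which pay for their moves}
A {\em fuel machine} has a finite control, a left stack and a right
stack. Its finite stack alphabet contains a letter called {\em fuel}. A
{\em cartridge} is a word consisting of a tape, that is, a row of cells
between two end markers, followed by some fuel letters. Each input
letter $x$ has a fixed cartridge $\hat x$. The machine starts with
empty stacks and repeats the following.
\begin{enumerate}
\item It discards all fuel from the top of either stack. If the right
stack is then empty, it reads the next input letter $x$ and puts
$\hat x$ there, with the tape on top. If there is no letter to read, it
stops, and accepts if the left stack is empty.
\item It takes the tape from the top of the right stack as its work
tape, and makes moves until the control halts. It then throws the tape
away.
\end{enumerate}
On a tape of $n$ cells, a {\em move} begins with the payment of
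$2^{n+1}$ fuel letters from the top of a stack chosen by the control.
The machine then looks at the scanned cell and at the tops of both
stacks. It makes one Turing machine step, and pushes or pops at most
one letter. A machine is {\em solvent} if it always finds the fuel and
the tapes which it needs.

If $H$ has a Cannon's algorithm with generators $X$, we may add
{\em $H$-registers}. This means that the machine may push letters of
$X$ on the left stack, where the maximal run of working letters of $H$
at the top is at once reduced by the algorithm for $H$. Such a run is
the reduction of the sequence of generators which have been pushed on
it \cite[Lemma~2.1]{GS}. So it disappears exactly when their product is
trivial.

\begin{lemma}\label{fuel}
For every solvent fuel machine with $H$-registers there is a finite set
of weight-reducing rules which, applied incrementally, deletes exactly
the accepted words. The corresponding statement holds for
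non-deterministic machines without registers.
\end{lemma}

\begin{proof}
We write a configuration as a word consisting of a letter $\vdash$, the
left stack, the work tape, the right stack, a letter $\$$, and the
unread input. The stack tops face the work tape. Input letters are kept
distinct from all others. A single {\em head} letter carries the state.
Write $\Diamond$ for the head in phase (1) and $\Diamond'$ for a head
awaiting input. Reading and accepting are done by the rules
\[
x\to{\vdash}\Diamond\hat x\$\ \text{(anchored)},\qquad
\Diamond\$\to\Diamond',\qquad
\Diamond' x\to\Diamond\hat x\$,\qquad
{\vdash}\Diamond'\to\text{empty word}.
\]
These reduce weight if the input letters are heavy enough. Discarding
fuel or a tape also reduces weight. It remains to implement a move.

Fuel has a large weight $W$. Each cell carries a {\em charge} in
$\{0,\dots,6\}$, and weighs one more than its charge. A {\em loaded}
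head has weight $2W$. An unloaded head, and every remaining non-input
letter, has weight $1$. The cells of a new cartridge have charge $1$.
This allows the head to cross them once, lowering their charges, to
reach the end at which it will first pay.

We use the charges as a binary counter whose least significant digit is
at the paying end. Charge $6$ is the digit $1$, and any charge at most
$4$ is the digit $0$. At the start of a move all digits are $0$. The
head absorbs two fuel letters and becomes loaded. It moves inward
across cells of charge $6$, lowering them to $5$. At the first cell of
charge at most $4$ it unloads, raising that charge to $6$. It then
returns, lowering the $5$'s to $4$, and absorbs two more fuel letters.
Each of these steps reduces weight.

On the $2^n$-th trip the counter overflows. The head arrives at the far
end still loaded, and every cell has charge $5$. Between one and five
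further crossings of the tape suffice to inspect the stacks, make the
Turing machine step, push or pop, and reach the next paying end. Each
crossing lowers every charge by one, so all digits are again $0$. The
push and the boundedly many turns are paid for by lowering the weight
of the head from $2W$ to $1$.

We include enough context in these rules that they can only be applied
in the order described. Apart from the anchored rule, each contains the
head. This proves the lemma for machines without registers, whether
deterministic or not.

To implement registers we add the rules of $H$. As in
\cite[Theorem~2.13]{GS}, we replace each anchored rule $u\to v$ of $H$
by the rules $zu\to zv$, where $z$ runs over the letters outside the
working alphabet of $H$. An occurrence of any of these left-hand sides
ends to the left of the head. So the incremental algorithm reduces the
register before the machine continues.
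\end{proof}

\section{Towers of Relators}\label{towers}

\noindent
Fix a group $H$ with a finite symmetric generating set $X$, and an
integer $n_0\ge100$. Put $n^+=n+\lfloor n/20\rfloor$. The numbers
$n_0,n_0^+,n_0^{++},\dots$ are the {\em levels}. For each level $n$ we
take two new generators $a_n$ and $b_n$. These and their inverses are
the {\em tower letters} of level $n$. Let $F$ be the free group on all
the $a_n$ and $b_n$, and put
\[
\calg=X\cup\{a_{n_0}^{\pm1},b_{n_0}^{\pm1}\},\qquad
\omega_n=2^{15(n-n_0)}.
\]
Note that $\omega_{n^+}\le2^{3n/4}\omega_n$.

A {\em relator of rank $n$} is a cyclic word with a given decomposition
\[
r=c_1u_1c_2u_2\cdots c_mu_m.
\]
The $c_i$ are its {\em skeleton letters}. They have level $n$, except
that one may have level $n^+$. The $u_i$ are words in $\calg^*$,
possibly empty, called {\em connectors}. The word $r^{-1}$ inherits a
decomposition. A {\em place} consists of a relator $r$, a sign $\pm$,
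and the position of a skeleton letter in $r^{\pm1}$.

\begin{definition}
A {\em tower} consists of a set $R_n$ of relators of rank $n$ and a
positive integer $p_n\le2^{n/2}$ for each level $n$, subject to the
following conditions.
\begin{enumerate}
\item[(T1)] Each relator in $R_n$ has $2^{10n}\le m\le2^{11n}$ and
$\sum\ell(u_i)<\omega_n$.
\item[(T2)] The sequences of $p_n$ skeleton letters which start at
distinct places of $R_n$ are distinct.
\item[(T3)] If $c_{i+1}=c_i^{-1}$ in a relator of $R_n$, then $u_i$ is
non-trivial in the quotient of $H*F$ by the relators of rank less than
$n$.
\end{enumerate}
The {\em group of the tower} is the quotient $G$ of $H*F$ by all the
relators.
\end{definition}

Each $R_n$ is finite by (T2). No small cancellation condition is placed
on the connectors, which may contain whole relators of lower rank.

We write elements of $H*F$ as {\em normal words}. These are sequences
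of tower letters and non-trivial elements of $H$, called
{\em syllables}, with no two syllables adjacent and no tower letter
adjacent to its inverse.

\begin{definition}
A {\em near-relator} is a normal word $c_1g_1c_2\cdots g_{t-1}c_t$ for
which there is a word $c_1u_1\cdots c_mu_m$, read from a place of some
$R_n$, such that $m-2^n\le t\le m$, the letter $c_t$ has level $n$, and
$g_i=u_i$ in $G$ for all $i<t$. A normal word is {\em taut} if none of
its subwords is a near-relator.
\end{definition}

Our aim is to show that a non-empty taut word is non-trivial. We begin
with a form of Greendlinger's lemma. In a graph on the sphere, call a
loop {\em trivial} if one of its sides contains no vertex. Call two
non-trivial edges {\em parallel} if they have the same endpoints and
bound a bigon containing no vertex. At each of its two ends, a class of
parallel edges gives a {\em bundle} of edge ends. These ends are
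consecutive at their vertex, apart from ends of trivial loops.

\begin{lemma}\label{planar}
Suppose that a finite graph on the sphere has two distinguished
vertices $\infty$ and $*$, and at least one other. Then some vertex
other than $\infty$ and $*$ has at most five bundles, at most one of
which leads to $\infty$.
\end{lemma}

\begin{proof}
Delete the trivial loops and keep one edge from each parallel class.
Add edges to obtain a triangulation of the sphere with the same $V$
vertices. We allow sides or corners of a triangle to be identified.
There are $2V-4$ triangles. Give the corners at $\infty$ angle $0$, and
in each triangle divide $\pi$ equally among the other corners, if there
are any. The sum of all angles is at most $2\pi(V-2)$, and the total
angle at $*$ is positive. So one of the other $V-2$ vertices has total
angle less than $2\pi$. Its corners have angle at least $\pi/3$, so its
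degree is at most five. A corner with $s$ sides leading to $\infty$ has
angle at least $s\pi/2$, and each edge end is a side of two corners. So
at most one edge leads to $\infty$.
\end{proof}

We use pictures, the duals of van Kampen diagrams (see \cite{BP}). The
relators of $G$ are those of the tower, together with the words in $X$
which are trivial in $H$. We reserve the words {\em disc} and {\em arc}
for the discs of tower relators and the arcs of tower letters. The rest
of a picture lies in the {\em regions} which these cut out. A closed
arc can be deleted along with its interior, so we assume that there are
none. A picture is {\em minimal} if it has as few discs as possible for
its boundary label.

\begin{proposition}\label{key}
Let $g$ be taut, let $v\in\calg^*$ contain $k$ tower letters, and
suppose that $g=v$ in $G$. Then in a minimal picture for $gv^{-1}$,
\[
\sum_{\text{discs }\Delta}\omega_{\operatorname{rank}\Delta}\le k.
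\]
\end{proposition}

\begin{proof}
Place the picture on the sphere. Shrink each disc to a vertex. Shrink
the boundary intervals which carry $g$ and $v$ to vertices $\infty$ and
$*$, and keep one of the two intervals between them as an extra edge.
The other edges are the arcs. An arc whose letter has level $l$ is
given {\em mass} $\omega_l$.

We shall contract edges one at a time until only $\infty$ and $*$
remain. At each stage, every other vertex is a cluster of discs joined
by contracted arcs. One of these discs is its {\em core}, and the
{\em rank} of the vertex is that of its core. Call an edge end
{\em live} if it is at a skeleton letter of a core. All other ends not
at $\infty$ are {\em dead}. The {\em load} of a vertex is the total
mass of the edges which have one dead end at that vertex and one live
end. We maintain two conditions at each vertex of rank $n$.
\begin{enumerate}
\item[(a)] Its discs other than the core have rank less than $n$.
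\item[(b)] Its load is less than $\omega_n$.
\end{enumerate}
They hold initially by (T1). Condition (b) has the following
consequence.
\begin{enumerate}
\item[(c)] No edge joins a dead end at a vertex of rank $n$ to a live
end at a vertex of rank at least $n$.
\end{enumerate}

\step{Step 1, trivial loops have no live ends:}
Suppose that a trivial loop at a vertex of rank $n$ has a live end. By
(c) both ends are live. Choose an innermost such loop. Its ends are
consecutive skeleton letters $c_i$ and $c_{i+1}=c_i^{-1}$ of the core.
In the original picture its arc cuts off a picture for $u_i$. Every
disc there belongs to the same cluster, since the loop encloses no
vertex. By (a) these discs have rank less than $n$, contrary to (T3).

It follows that the live ends in a bundle are consecutive skeleton
letters. Now let $\Delta$ be a vertex given by Lemma~\ref{planar}. Let
$n$ be its rank, let its core have $m$ skeleton letters, and put
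$p=p_n$.

\step{Step 2, at least $2^n$ live ends of $\Delta$ do not lead to
$\infty$:}
Those which do lead to $\infty$ lie in one bundle. So they join
consecutive skeleton letters $c_1,\dots,c_t$ to letters of $g$. The
extra edge cannot enter the bundle, so these letters span a subword
$c_1g_1\cdots g_{t-1}c_t$ of $g$. The part of the original picture
between two successive arcs shows that $g_i=u_i$ in $G$. If $t>m-2^n$,
then this subword, or its prefix ending at $c_{t-1}$, is a
near-relator. Hence $t\le m-2^n$.

\step{Step 3, a bundle of $\Delta$ has at most $p$ edges with two live
ends:}
Let the bundle lead to a vertex $\Pi$ other than $\infty$ and $*$. If
the ranks differ, such an edge must end at the exceptional skeleton
letter of the core of lower rank. So there is at most one.

Suppose that the ranks are equal. By (c), each edge of the bundle with
one live end has two. These edges therefore match consecutive skeleton
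letters of one core, read clockwise, with consecutive skeleton letters
of the other, read anticlockwise. If there are $p$ of them, (T2) says
that the two readings start at the same place. If $\Pi=\Delta$ this is
impossible, since the readings have opposite signs. If $\Pi\ne\Delta$,
the two cores are mirror images across an arc of the original picture.
They can then be cancelled, contrary to minimality.

\step{Step 4, absorb $\Delta$:}
By Steps 2 and 3, some bundle contains at least $2^n/5-p$ edges with a
live end at $\Delta$ and a dead end at some vertex $\Pi$. By (c),
either $\Pi=*$ or $\Pi$ has rank greater than $n$. Contract one of
these edges. The new vertex $\Pi'$ has the core of $\Pi$, or is $*$ if
$\Pi$ was. Thus all ends at $\Delta$ become dead, and (a) is preserved.

An edge which counts towards the load of $\Pi'$ either counted towards
that of $\Pi$ or $\Delta$, or had two live ends, one of them at
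$\Delta$. There are at most $5p$ edges of the last kind, and all but at
most one have mass $\omega_n$. The edges we found in the chosen bundle
no longer count. Therefore
\begin{align*}
\load\Pi'&\le\load\Pi+\load\Delta+5p\,\omega_n+\omega_{n^+}
-(2^n/5-p)\,\omega_n\\
&\le\load\Pi+\load\Delta-2\omega_n.
\end{align*}
Here we used $p\le2^{n/2}$ and $n\ge100$. Since
$\load\Delta<\omega_n$, we get $\load\Pi'<\load\Pi$. No other load
increases, so (b) is preserved. The total load has fallen by at least
$2\omega_n$.

\vspace{0.7em}
Each disc is the core of exactly one absorbed vertex. Let $\Sigma$ be
the sum in the statement. The total load starts at no more than
$k+\Sigma$ and falls by at least $2\Sigma$. Hence $\Sigma\le k$.
\end{proof}

\begin{corollary}\label{taut}
\begin{enumerate}
\item If a taut word equals $h\in H$ in $G$, then it equals $h$ in
$H*F$. In particular $H$ embeds in $G$, and the only taut word for the
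identity is the empty word.
\item In a minimal picture as in Proposition~\ref{key}, no arc has both
ends on $g$. The embedding of $(H,X)$ in $(G,\calg)$ does not shorten
any element.
\item Suppose that $H$ has solvable word problem. From $v\in\calg^*$
and the sets $R_l$ with $\omega_l\le\ell(v)$, one can compute a finite
set $L(v)$ of normal words, all equal to $v$ in $G$, which contains
every taut word equal to $v$ in $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the case $k=0$ of the proposition.

Consider a minimal picture for $gv^{-1}$. The union of its boundary,
discs and arcs is connected. Otherwise a closed curve in some region
would enclose a disc. Its label is a word in $X$ which is trivial in
$G$, and hence in $H$, so we could refill it without discs. Thus each
region is simply connected, and its boundary label is trivial in $H$.

The tower letters of $g$ divide its part of the boundary into
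{\em gaps}, each carrying an element of $H$. No region meets two gaps.
For otherwise a subword of $g$ containing a tower letter would equal an
element of $H$, contrary to (1). In particular no arc has both ends on
$g$. Moreover, the element in each gap is determined by the rest of the
boundary of its region, which is labelled by letters of $X$ from $v$
and from connectors. By (T1) and the proposition there are at most
$(\ell(v)-k)+k$ such letters in the whole picture. Taking $g\in H$
completes the proof of (2).

Finally, the picture has at most $k$ discs, each of a rank $l$ with
$\omega_l\le k$, and every arc has an end on a disc or on $v$. We can
list the finitely many connected arrangements of discs and arcs of this
kind in which no region meets two gaps. We keep those in which each
region meeting no gap has trivial label in $H$, and we solve for the
gaps. Each gives a word equal to $v$ in $G$. Let $L(v)$ be the set of
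their normal forms.
\end{proof}

Note that $v=1$ in $G$ if and only if $L(v)$ contains the empty word.
If $v$ is empty, then $L(v)$ contains nothing else.

\section{Simple Groups}\label{simple}

\noindent
Suppose now that $H$ has solvable word problem. We construct a tower
whose group is simple. Its relators are made of short blocks, each of
which records its own position.

Fix a level $n$ and write $a,b$ for $a_n,b_n$. A {\em name} is a binary
string of a fixed length $q_n$. In this section $q_n=2$. Given a name
$y$ and an integer $0\le i<2^{10n}$, write $y$ followed by the $10n$
binary digits of $i$. Replace $0$ by $ab$ and $1$ by $ba$, and put
$ba^3b$ in front. The result is the {\em block} $B_{y,i}$, of length
$\beta_n=5+2(q_n+10n)$. Put $p_n=5\beta_n$, $e=2^{10n}-1$ and
\[
P_y=B_{y,0}B_{y,1}\cdots B_{y,e}.
\]
Every $R_n$ contains the two relators
\begin{equation}\label{defining}
a_{n^+}^{-1}P_{00},\qquad b_{n^+}^{-1}P_{01},
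\end{equation}
whose connectors are all empty. Some levels will be {\em assigned} a
pair $(u,v)$ of words in $\calg^*$. In that case $R_n$ also contains
\begin{equation}\label{assigned}
u^{-1}P_{10},\qquad
u^{-1}\,(B_0vB_0^{-1})\,v\,(B_1vB_1^{-1})\,v\cdots v\,(B_evB_e^{-1}),
\end{equation}
where $B_i=B_{11,i}$. The displayed copies of $u^{-1}$ and $v$ are the
only non-empty connectors. Let $U_n$ consist of the empty word,
together with $u^{\pm1}$ and $v^{\pm1}$ if $n$ is assigned $(u,v)$.

\begin{lemma}\label{pieces}
If $n_0$ is large, these relators satisfy (T2) and the bounds on $m$
in (T1).
\end{lemma}

\begin{proof}
We have $2^{10n}\le m\le2\beta_n2^{10n}$. Any $p_n$ consecutive
skeleton letters contain three consecutive blocks or inverses of
blocks. These can be located, since $a^{\pm3}$ occurs only in the
markers $(ba^3b)^{\pm1}$. Their name gives the relator. Two adjacent
ones have different indices. The sign of the place is determined by
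whether the index goes up or down modulo $2^{10n}$. Any one of the
three, with its exponent, then gives the position.
\end{proof}

The assignments are made by a one-tape Turing machine, the
{\em scheduler}, which is given $n_0$ in unary and runs forever. As in
other lacunary constructions (compare \cite{Dar}), it postpones each
relator until the work needed to find it has become negligible.

At stage $j$ the scheduler considers the $j$-th pair $(u,v)$ of words
in $\calg^*$. Using the assignments made so far, it computes
$L(u^{\pm1})$ and $L(v^{\pm1})$. It writes down $u$, $v$, these lists,
and the levels whose relators it has consulted. All levels are written
in unary, and syllables are spelled in $X$. Let $s_j$ be the number of
cells visited by this time. We arrange that $n_0\le s_1<s_2<\cdots$. If
neither $L(u)$ nor $L(v)$ contains the empty word, then $(u,v)$ is
assigned to the least level $n\ge2^{4s_j}$. The assigned levels are
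strictly increasing.

\begin{proposition}\label{issimple}
This defines a tower. Its group $G$ is infinite and simple, and is
generated by $a_{n_0}$ and $b_{n_0}$. The lists computed by the
scheduler are the sets $L(\cdot)$ for this tower.
\end{proposition}

\begin{proof}
Suppose that the assignments made before stage $j$ give a tower, and
that stage $j$ assigns $(u,v)$ to $n$. By Corollary~\ref{taut}, $u$ and
$v$ are non-trivial in the group of that tower, so (T3) holds at rank
$n$. The connectors of a new relator have total length at most
$n2^{11n}$. This is less than $\omega_n$ because $n\ge2^{4n_0}$. The
conditions at lower ranks are unaffected, and (T3) is vacuous at
unassigned ranks. By induction we have a tower at every stage, and
hence in the limit. All levels assigned from stage $j$ onwards exceed
$s_j$. So the relators consulted at stage $j$ never change, and nor do
its lists.

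By (\ref{defining}), every tower letter lies in
$\langle a_{n_0},b_{n_0}\rangle$, so $\calg$ generates $G$. If $u$ and
$v$ are non-trivial in $G$, then $(u,v)$ is assigned a level. By
(\ref{assigned}), $u$ lies both in $\langle a_{n_0},b_{n_0}\rangle$ and
in the normal closure of $v$. Finally, the powers of $a_{n_0}$ are
taut, since every near-relator contains some $b_n^{\pm1}$. So $a_{n_0}$
has infinite order.
\end{proof}

Let $L_n$ be the union of the $L(u)$ for $u\in U_n$. If $n$ is assigned
at stage $j$, then $U_n$ and $L_n$ are described using at most
$s_j\le\frac14\log_2n$ cells. In particular all tower letters in $L_n$
have level at most $s_j<n$. We write $\poly(n)$ for a quantity bounded
by a polynomial which does not depend on $n_0$.

\begin{lemma}\label{effective}
Given $n_0$ and a level $n$, one can do the following in time
$\poly(n)$ and space $O(n)$, uniformly in $n_0$.
\begin{enumerate}
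\item Find $U_n$ and the lists $L(u)$ for $u\in U_n$.
\item Given a place of $R_n$, find $m$, the skeleton letter there, and
the following connector.
\item Given $p_n$ skeleton letters, find the place at which they occur,
if any.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), run the scheduler until it uses more than $\frac14\log_2n$
cells. It never repeats a configuration, so this takes time $\poly(n)$.
Parts (2) and (3) need only arithmetic on numbers of $O(n)$ digits and
the decoding in Lemma~\ref{pieces}.
\end{proof}

\section{The Algorithm}\label{algorithm}

\noindent
We describe a fuel machine with $H$-registers for the group $G$ of
Proposition~\ref{issimple}. In phase (1) the left stack will hold a
taut word, and the right stack will hold cartridges for letters waiting
to be processed. The product of the two words will equal, in $G$, the
input read so far.

\subsection{Cartridges and records}
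The cartridge of a tower letter of level $n$ has $n$ cells and $2^{5n}$
fuel letters. Its first cell says which of the four letters of that
level it represents, and its $n_0$-th cell is marked. Letters of $X$
have similar cartridges with $n=n_0$. By choosing a large tape alphabet
we can fit any fixed computation in space $O(n)$ on these $n$ cells.

On the left stack, a syllable is held in an $H$-register. A tower
letter of level $n$ is held as a {\em tank} of $2^{3n}$ fuel letters,
covered by a {\em record} which contains no fuel.

A {\em match} of rank $\nu$ and length $t$ is a subword
$c_1g_1\cdots g_{t-1}c_t$ such that $g_i\in L(u_i)$ for all $i<t$,
where $c_1u_1c_2u_2\cdots$ is read from a place of $R_\nu$. The $c_i$
are exactly its letters of level at least $\nu$. By (T2), all matches
of rank $\nu$ and length at least $p_\nu$ which end at a given letter
put that letter at the same place.

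The record of a letter $c$ gives $c$ itself, with its level in unary at
the top. There are at most two ranks $\nu$ such that $c$ has level
$\nu$ or $\nu^+$. For each of them the record also gives the following.
\begin{enumerate}
\item[(i)] The longest subword $c_1g_1\cdots g_{t-1}c_t$ ending at $c$
in which $t\le p_\nu$, each $c_i$ has level $\nu$ or $\nu^+$, and each
$g_i\in L_\nu$. Here $c_i$ is recorded as one of eight possible
letters, and $g_i$ is recorded as the set
$\{u\in U_\nu\mid g_i\in L(u)\}$.
\item[(ii)] If a match of rank $\nu$ and length at least $p_\nu$ ends
at $c$, the place of $c$ and the greatest length of such a match.
\end{enumerate}
In a taut word a match has length at most $m-2^\nu$, and
$|U_\nu|\le5$. So a record of level $n$ has length $O(n)$.

The data for $c$ can be computed from the previous letter $c'$ of level
at least $\nu$, its record, and the word between $c'$ and $c$. If $c'$
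does not exist, or has level above $\nu^+$, or the word between is not
in $L_\nu$, then (i) is just $c$ and (ii) is absent. Otherwise (i) is
updated in the obvious way. If $c'$ has an entry (ii) whose match
continues to $c$, we advance its place and length by one. If not, no
match longer than $p_\nu$ ends at $c$, and we use
Lemma~\ref{effective} to test whether (i) is a match of length $p_\nu$.

\subsection{Processing a cartridge}
For a letter of $X$, the machine pushes that letter on the left stack
and halts. For a tower letter $c$ of level $n$ it proceeds as follows.
It pays from the right stack unless we say otherwise.

\step{Step 1, cancel:}
If the left stack is topped by a record of $c^{-1}$, the machine
removes that record and halts. The tank beneath is discarded in
phase (1). Here and below, the machine stops reading a record, and
replaces what it has read, as soon as it sees that the level is too
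large.

\step{Step 2, look back:}
For each relevant rank $\nu$ and each $g\in L_\nu$, the machine tests
whether the word on the left stack ends in $c'g$ with $c'$ of level
$\nu$ or $\nu^+$. It works through $g$ from the right. To test a tower
letter, it reads the record, and moves the record and tank to the work
tape. To test a syllable $h$, it pushes a spelling of $h^{-1}$. The
test succeeds exactly when no register is then left on top. If it
fails, the machine pushes a spelling of $h$. If all of $g$ is found, it
reads the record of $c'$. In every case it then puts back what it has
removed. This may change the contents of a register, but not the
element which the register represents.

The word $g$ has at most $s$ tower letters, each of level at most $s$,
where $2^{4s}\le n$. So their records and tanks occupy space $O(n)$.
The machine now computes the record for $c$. Steps 1 and 2 take
$\poly(n)$ moves.

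\step{Step 3, store:}
Suppose that no match of rank $n$ ending at $c$ has length at least
$m-2^n$, where $m$ belongs to the relator being matched. The machine
pushes the tank and record of $c$ on the left stack, and halts. This
takes $\poly(n)2^{3n}$ moves.

\step{Step 4, apply a relator:}
Otherwise there is a match $c_1g_1\cdots g_{t-1}c_t$ with $c_t=c$ and
$m-2^n\le t\le m$. It is equal in $G$ to
\[
w=(u_tc_{t+1}u_{t+1}\cdots c_mu_m)^{-1}.
\]
The machine removes $g_{t-1},c_{t-1},\dots,g_1,c_1$ from the left
stack. It identifies and removes each $g_i$, and the record of $c_i$,
as in Step~2. It removes the tank of $c_i$ by paying from it until it
is gone, pushing one fuel letter on the right stack at each move. This
is possible because the size of the tank is a multiple of $2^{n+1}$ and
the letter beneath it, if any, is not fuel.

Next it pushes $2^{8n}$ fuel letters on the left stack. Paying from
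these, it writes cartridges for the letters of $w$ on the right stack,
with the first letter on top. Then it halts.

\begin{lemma}\label{solvent}
If $n_0$ is large enough, the machine is solvent.
\end{lemma}

\begin{proof}
Steps 1--3 cost $\poly(n)2^{4n}$ fuel letters, and the cartridge has
$2^{5n}$. In Step~4, removing $g_i$ and the record of $c_i$ costs
$\poly(n)2^n$. The tank of $c_i$ then returns at least $2^{2n-1}$ fuel
letters to the right stack. So each $i$ gives a net gain. When the
match is gone, the right stack is topped by at least
$t-1\ge2^{10n-1}$ fuel letters. Pushing $2^{8n}$ letters on the left
costs $\poly(n)2^{9n}$.

The word $w$ has at most $2^n$ skeleton letters, and its connectors
have length at most $n$. Each of its cartridges has at most
$2^{5n^++1}$ letters, and $5n^+\le5.25n$. So writing them takes
$\poly(n)2^{6.25n}$ moves. This costs $\poly(n)2^{7.25n}$, and $2^{8n}$
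is available. None of the polynomials depends on $n_0$, and $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ have a Cannon's algorithm. By \cite[Theorem~2.9]{GS} it has one
over a symmetric generating set $X$. Fix a sufficiently large $n_0$. By
Proposition~\ref{issimple} and Corollary~\ref{taut}, $G$ is an infinite
two-generator simple group in which $H$ is undistorted.

Each move reduces the total amount of fuel, so the machine stops on
every input. Processing a cartridge does not change the element
represented by the two stacks. We check that the word on the left stack
stays taut. Steps 1 and 4 replace it by a prefix. Pushing a letter of
$X$ creates no near-relator, since near-relators end in tower letters.
After Step~3 the word is normal, because Step~1 did not apply. A
near-relator in it would end at the new letter $c$, and so would have
rank $n$. Its words $g_i$ would be subwords of the old word, hence
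taut, hence in $L(u_i)$. It would therefore be a match of length at
least $m-2^n$, and Step~3 would not have applied.

When the machine stops, the left stack holds a taut word equal to the
input. By Corollary~\ref{taut}(1), it is empty exactly when the input
is trivial. Lemmas~\ref{solvent}, \ref{fuel} and~\ref{weights} now give
a Cannon's algorithm for $G$.
\end{proof}

The presentation we have used is infinite. This raises the following

\begin{question}
Is there a finitely presented infinite simple group with a Cannon's
algorithm?
\end{question}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{time}]
(1) The construction of $G$ needs only that $H$ have solvable word
problem. The machine uses a register only to multiply it by a generator
and to see whether it has become trivial. On an input of length $N$,
the rules of Lemma~\ref{fuel} other than those of $H$ are applied
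$O(N)$ times, since each reduces the weight held outside the registers.
So at most $CN$ generators are pushed into registers, for some constant
$C$.

Simulate these rules on a Turing machine, and replace each register by
a run of the on-line algorithm for $H$. Only the topmost register is
ever active. We can therefore represent each tape of that algorithm by
two stacks, and keep suspended runs beneath separators on the same
stacks. When a register becomes trivial we erase its run, in time
proportional to the time which the run took. By superadditivity the
runs take total time $O(T(CN))$. The answer for each prefix is known
before the next letter is read.

(2) Take $H$ trivial. Suppose that the left stack holds a taut word $g$
for an element of length $k$. We claim that the stack has size $O(k)$,
where constants may now depend on $n_0$. By Corollary~\ref{taut}(2),
each letter of $g$ is joined by an arc either to one of $k$ letters of
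level $n_0$ or to a disc. A disc of rank $n$ accounts for stored
letters of total size $O(\omega_n+2^{11n}2^{3n^+})=O(\omega_n)$. The
claim follows from Proposition~\ref{key}.

We finish with a catching-up argument of the kind used by Holt and Rees
\cite{HR}. Suppose that the first $t$ input letters represent the
identity, and let $s<t$. The first $s$ letters represent an element of
length at most $t-s$. So once they have been processed, the
configuration has weight $O(t-s)$. Processing the next $t-s$ letters
therefore takes at most $C'(t-s)$ steps, for some constant $C'$.

Now make $C'$ steps for each letter which arrives, keeping unprocessed
letters in a queue. A queue can be maintained in real time \cite{FMR}.
If the prefix of length $t$ is trivial, take $s$ to be the last earlier
time at which the computation had caught up with its input. The bound
above shows that it has caught up again at time $t$. So we may answer
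``non-trivial'' whenever it is behind.
\end{proof}

\section{Non-deterministic Algorithms}

\noindent
The names in a relator of rank $n$ can have length $Kn$, for any
constant $K$, without affecting the exponents in our estimates. This
lets a word of length $2^{O(n)}$, with constant independent of $K$, ask
a question about a string of length $Kn$.

\begin{proof}[Proof of Theorem~\ref{nondet}]
Let $Y$ be the language in the hypothesis. After recoding and reducing
$\varepsilon$, we may assume that it is binary. Fix an integer
$K>600/\varepsilon$. Take $H$ trivial, and use the blocks of
Section~\ref{simple} with names of length $q_n=Kn+2$. For a binary
string $z$ of length at most $Kn$, let $y(z)$ be the name
$1z10\cdots0$. Let $R_n$ consist of the relators (\ref{defining}), with
their names padded by zeros, and the words $P_{y(z)}$ for $z\in Y$ of
length at most $Kn$. For large $n_0$ this is a tower, by the proof of
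Lemma~\ref{pieces}. All connectors are empty and (T3) is vacuous. Its
group $G$ is generated by $a_{n_0}$ and $b_{n_0}$.

Run the machine of Section~\ref{algorithm}. The only new task arises in
Lemma~\ref{effective}(3), where it decodes a name $y(z)$ and needs to
know whether $z\in Y$. It runs the non-deterministic machine for $Y$,
which takes time $\poly(n)$ and space $O(n)$. If the chosen branch does
not accept, it proceeds as if there were no match. Every match which it
records is genuine, so every computation preserves the element of $G$,
and only trivial words are accepted. A computation which chooses an
accepting branch whenever there is one keeps the left stack taut, so
every trivial word is accepted. Lemma~\ref{solvent} holds as before.
Thus $G$ has a non-deterministic Cannon's algorithm.

If $z\in Y$, then $P_{y(z)}=1$ in $G$. If $z\notin Y$, we claim that
$P_{y(z)}$ is taut, and hence non-trivial. In a shortest near-relator
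contained in it, the words $g_i$ would be taut and trivial, hence
empty. So a block with name $y(z)$ would occur in a relator, which is
false.

Consecutive levels have ratio at least $1.04$, so the sum of the levels
up to $n$ is at most $26n$. Using (\ref{defining}), we can therefore
rewrite $P_{y(z)}$ as a word in the two generators of length at most
$2^{286n}$, in time $\poly(n)2^{286n}$. Given a long string $z$, of
length $N$, take the least level $n\ge N/K$. Then $n\le2N/K$. A linear
time algorithm for the word problem of $G$ would now decide $Y$ in time
$O(2^{600N/K})$, contrary to the choice of $K$.
\end{proof}

\section{Rapid Decay, and Groups with no Cannon's Algorithm}

\noindent
Let $B(r)$ be the ball of radius $r$ in a finitely generated group $G$.
Recall that $G$ has {\em Rapid Decay} if there is a polynomial $P$ such
that, for each function $f$ supported in $B(r)$, convolution by $f$ on
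$\ell^2(G)$ has norm at most $P(r)\|f\|_2$.

Throughout this section $G$ has a non-deterministic Cannon's algorithm.
This property does not depend on the generators \cite{HRS}, so we take
them to be symmetric and to include the identity. Our first lemma is a
polynomial version of the triangulation argument of Muller and Schupp
\cite{MS}.

\begin{lemma}\label{center}
There are sets $S_d\subseteq G$ for $d\ge2$, of size bounded by a
polynomial in $d$, with the following property. If $w_1,w_2,w_3$ are
words of length $d$ with trivial product, then there are factorizations
$w_i=w_i'w_i''$ such that $w_1''w_2'$ and $w_2''w_3'$ represent
elements of $S_d$.
\end{lemma}

\begin{proof}
The word problem is growing context-sensitive \cite{HRS}. By a theorem
of Buntrock and Otto \cite{BO}, it is therefore accepted by a
non-deterministic pushdown automaton with one-way input and an
auxiliary work tape of logarithmic size. Restrict this to inputs of
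length $3d$, and absorb the work tape and input position into the
finite control. We get an ordinary pushdown automaton of size
polynomial in $d$. Hence the trivial words of length $3d$ are generated
by a context-free grammar of polynomial size, in Chomsky normal form
and with no useless variables.

Two words derived from the same variable can be exchanged inside a
trivial word, so they represent the same element. Let $S_d$ be the set
of these elements. In a parse tree for $w_1w_2w_3$, take the lowest
node whose subword contains all of $w_2$. The subwords of its two
children meet inside $w_2$, and give the required factorizations.
\end{proof}

This resembles the centroid conditions used to prove Rapid Decay (see
\cite{Sa}). However, our bound depends on the longest side of the
triangle, where those conditions need bounds in terms of the shortest.
Repeated squaring makes up the difference.

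\begin{proof}[Proof of Theorem~\ref{rd}]
Let $f_1,f_2,f_3\ge0$ be supported in $B(d)$. We claim that
\begin{equation}\label{triple}
\sum_{x_1x_2x_3=1}f_1(x_1)f_2(x_2)f_3(x_3)
\le(d+1)^3|S_d|^2\,\|f_1\|_2\|f_2\|_2\|f_3\|_2.
\end{equation}
Choose a word of length $d$ for each element of $B(d)$. Sort the
triples according to the three cutting positions and the two elements
$s_1,s_2\in S_d$ given by Lemma~\ref{center}. Fix one class and put
$s_3=(s_1s_2)^{-1}$. The $i$-th cutting position factors each
$x\in B(d)$ as $x'x''$. A triple in the class satisfies
$x_i''x_{i+1}'=s_i$, with indices modulo $3$.

Define a matrix $M_i$, with rows and columns indexed by $G$, by putting
$f_i(x)$ in row $x'$ and column $(x'')^{-1}s_i$ for each $x\in B(d)$,
and zero elsewhere. Distinct $x$ give distinct positions, so $M_i$ has
Hilbert--Schmidt norm $\|f_i\|_2$. The class contributes at most
$\operatorname{tr}(M_1M_2M_3)$ to the sum, and this is at most the
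product of the three Hilbert--Schmidt norms. This proves
(\ref{triple}).

Taking $d=2r$ and using duality, we obtain $C\ge1$ such that
$\|f*f\|_2\le Cr^C\|f\|_2^2$ whenever $r\ge1$ and $f\ge0$ is supported
in $B(r)$. Applying this to successive convolution squares gives
\[
\|f^{*2^k}\|_2^{2^{-k}}
\le\|f\|_2\prod_{j<k}\bigl(C(2^jr)^C\bigr)^{2^{-j-1}}
\le C(2r)^C\|f\|_2.
\]
If $f$ is symmetric, the left side tends to the operator norm of $f$,
because the canonical trace on the reduced $C^*$-algebra is faithful. A
general $f$ is dominated pointwise by the symmetric function
$|f(x)|+|f(x^{-1})|$, whose $\ell^2$ norm is at most $2\|f\|_2$.
\end{proof}

Rapid Decay passes to subgroups with the induced length, and for
amenable groups it is equivalent to polynomial growth \cite{J}. So we
recover and extend the criterion of \cite{GS} concerning abelian
subgroups of exponential growth.

\begin{corollary}
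Suppose that a finitely generated group has an amenable subgroup $A$
such that $|A\cap B(r)|$ is not bounded by a polynomial in $r$. Then
the group has no Cannon's algorithm of any kind. \qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BP} W. A. Bogley and S. J. Pride, {\em Aspherical relative
presentations}, Proc. Edinburgh Math. Soc. 35 (1992), 1--39.

\bibitem{BL} G. Buntrock and K. Lory\'s, {\em On growing
context-sensitive languages}, ICALP 1992, Lecture Notes in Comput. Sci.
623, Springer, 77--88.

\bibitem{BO} G. Buntrock and F. Otto, {\em Growing context-sensitive
languages and Church--Rosser languages}, Inform. and Comput. 141
(1998), 1--36.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, {\em Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic
spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{Dar} A. Darbinyan, {\em The word and conjugacy problems in
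lacunary hyperbolic groups}, arXiv:1708.04591.

\bibitem{DS} A. Darbinyan and M. Steenbock, {\em Embeddings into
left-orderable simple groups}, arXiv:2005.06183.

\bibitem{FMR} P. C. Fischer, A. R. Meyer and A. L. Rosenberg,
{\em Real-time simulation of multihead tape units}, J. ACM 19 (1972),
590--607.

\bibitem{GS} O. Goodman and M. Shapiro, {\em On a generalization of
Dehn's algorithm}, Internat. J. Algebra Comput. 18 (2008), 1137--1177.
Statement numbers refer to arXiv:0706.3024.

\bibitem{HR} D. F. Holt and S. Rees, {\em Solving the word problem in
real time}, J. London Math. Soc. 63 (2001), 623--639.

\bibitem{HRS} D. F. Holt, S. Rees and M. Shapiro, {\em Groups that do
and do not have growing context-sensitive word problem}, Internat. J.
Algebra Comput. 18 (2008), 1179--1191; arXiv:0801.4533.

\bibitem{J} P. Jolissaint, {\em Rapidly decreasing functions in reduced
$C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990),
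167--196.

\bibitem{KO} M. Kambites and F. Otto, {\em Church--Rosser groups and
growing context-sensitive groups}, J. Autom. Lang. Comb. 13 (2008),
249--267.

\bibitem{MS} D. E. Muller and P. E. Schupp, {\em Groups, the theory of
ends, and context-free languages}, J. Comput. System Sci. 26 (1983),
295--310.

\bibitem{Mu} A. Muranov, {\em Diagrams with selection and method for
constructing boundedly generated and boundedly simple groups},
arXiv:math/0404472.

\bibitem{Ol} A. Yu. Ol'shanskii, {\em Geometry of defining relations in
groups}, Kluwer, 1991.

\bibitem{OA} OpenAI, {\em Finite algebraic envelopes and the
Boone--Higman conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{Os} D. Osin, {\em Acylindrically hyperbolic groups}, Trans.
Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Sa} M. Sapir, {\em The Rapid Decay property and centroids in
groups}, arXiv:1405.0757.

\bibitem{Sch} P. E. Schupp, {\em Embeddings into simple groups}, J.
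London Math. Soc. 13 (1976), 90--94.

\bibitem{Th} R. J. Thompson, {\em Embeddings into finitely generated
simple groups which preserve the word problem}, Word Problems II,
North-Holland, 1980, 401--441.

\end{thebibliography}

\end{document}
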